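\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}

\newcommand{\mvk}{\vert\vec k\vert}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Cancellation of vacuum logarithms and dilogarithms in one-loop thermal Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the cancellation of $\log(-k^2)$ in the thermal gluon self-energy extends to every one-loop Green function, in any covariant gauge, with arbitrary masses and fermion chemical potentials, and to all orders of the high-temperature expansion. The expansion converges. Its coefficients contain only single logarithms of dimensionless ratios, so that the vacuum dilogarithms cancel as well. An exact scalar calculation shows that the cancellation can fail at two loops.
\end{abstract}

\maketitle

\noindent
Thermal Green functions of gauge theories have been investigated in great detail \cite{W82,BP,FT,books}, and one of their recurring features is that the heat bath removes logarithms which are present in the vacuum. An early example is the $m^4\log m^2$ term of the effective potential \cite{DJ}. Following an observation of Weldon on the electron self-energy, Brandt and Frenkel \cite{BF99} showed that the $\log(-k^2)$ term of the one-loop gluon self-energy is cancelled by the thermal part, in any covariant gauge. Two-point functions are now known much more completely. The first power correction to the gluon hard thermal loop is available at finite density in a general covariant gauge \cite{GPSS}. Hasanov and Kolganov \cite{HK} have obtained the photon polarization in closed form, order by order in the fermion mass, together with its high-temperature series.

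Less is known for more than two legs. It was argued in Ref.~\cite{BF97} that the coefficient of $\log T$ is always the ultraviolet residue, which by dimensional analysis excludes a logarithm of the momentum scale at order $T^0$. The finite term of this order was computed for the four-photon amplitude in two special limits, and the general case was left open \cite{BFT}. For long wavelengths and for constant fields, the nonlinear thermal action of QED is known to approach minus the vacuum action \cite{BF95,ES}.

In this note we treat all one-loop graphs, at every order in $1/T$. To make the cancellation precise, multiply all external momenta and masses by a common factor $\lambda$, keeping $T$, the chemical potentials and the renormalization scale fixed. A term such as $\log(-k^2)$ or $\log m^2$ then produces $\log\lambda$. We prove the following for the sum of the vacuum and thermal parts of any one-loop retarded graph, in any covariant gauge.

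(i) For small $\lambda$ the graph is given by a convergent Laurent series in $\lambda$, with finitely many negative powers. Thus $\log\lambda$ is absent at every order.

(ii) As a function of the momenta and masses, each coefficient is an algebraic function plus a finite sum of algebraic functions times logarithms. The arguments of the logarithms are algebraic and homogeneous of degree zero. In particular, the dilogarithms of the vacuum triangles and boxes cancel.

The series is given explicitly in Eq.~(\ref{master}). It holds for complex energies and, in the sense of distributions, near generic real energies. The reason for the cancellation is that the statistical factor $\frac12\coth(\omega/2T)$ is a single meromorphic function on the whole energy axis, whereas its vacuum limit $\frac12\,{\rm sgn}\,\omega$ jumps at the origin. We also show, by an exact calculation, that (i) does not extend in general beyond one loop.

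Consider a one-particle irreducible graph with $n$ internal lines. Line $j$ has momentum $q+p_j$ and mass $m_j\geq0$, so that the differences $k_{ij}=p_i-p_j$ are partial sums of external momenta. We begin with the {\it Feynman gauge}, where all poles are simple:
\begin{equation}
G=T\sum_{q_0}\int[d\vec q\,]\,F(q),\qquad
F(q)=\frac{P(q)}{\prod_{j=1}^n\left[(q+p_j)^2-m_j^2\right]} .
\end{equation}
Here $P$ is a homogeneous polynomial in $q$, $p_j$ and $m_j$, which carries all the indices and may depend polynomially on $\epsilon$. We call $\delta$ the mass dimension of $G$. The measure in $3-\epsilon$ dimensions is
\begin{equation}
\int[d\vec q\,]\cdots=\frac1{2\pi^2}\int_0^\infty d|\vec q\,|\,|\vec q\,|^2
\left(\frac{|\vec q\,|}{\Lambda}\right)^{-\epsilon}\av{\cdots},
\end{equation}
where the brackets denote the average over the direction $\vec e$ of $\vec q$. The usual normalization differs by a redefinition of the renormalization scale $\Lambda$. We write $v=(1,\vec e\,)$ and $u=(1,\vec 0\,)$.

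The energy of line $j$ is summed over the poles of
\begin{equation}
f_j(\omega)=\frac12\coth\frac{\omega}{2T}\quad\hbox{(bosons and ghosts)},\qquad
f_j(\omega)=\frac12\tanh\frac{\omega-\mu_j}{2T}\quad\hbox{(fermions)}.
\end{equation}
These functions approach $\frac12\,{\rm sgn}\,\omega$ exponentially at large real $\omega$. Near the origin,
\begin{equation}\label{fs}
f_j(\omega)=\sum_{s\geq-1}f_{js}\,\omega^s,\qquad 0<|\omega|<R_j,
\end{equation}
with $R_j=2\pi T$ for bosons and $R_j=(\pi^2T^2+\mu_j^2)^{1/2}$ for fermions.

The frequency sum equals minus the sum over $j$ of the residues of $f_j(q_0+p_{j0})F(q)$ at the poles of line $j$. The external energies are continued after this step. We keep the spatial momenta real and take ${\rm Im}\,k_{ij}^0\neq0$ for $i\neq j$. Each choice of the signs $\sigma_{ij}={\rm sgn}\,{\rm Im}\,k^0_{ij}$ defines a generalized retarded function \cite{Evans}, and the ordinary retarded functions are among these. In the $j$th term we shift $q\to q-p_j$ and use the energy $\omega$ of the on-shell line as integration variable. This gives the forward scattering representation \cite{FT}, with the vacuum part included and with both signs of the energy on one axis:
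\begin{equation}\label{rep}
-4\pi^2G=\sum_j\int_{-\infty}^{\infty}d\omega\,f_j(\omega)\rho_j(\omega),\qquad
\rho_j=\theta(|\omega|-m_j)\,\kappa\left|\frac{\kappa}{\Lambda}\right|^{-\epsilon}
\av{A_j(\omega,\kappa\vec e\,)},
\end{equation}
where
\begin{equation}
\kappa=\omega\sqrt{1-\frac{m_j^2}{\omega^2}},\qquad
A_j(q)=\frac{P(q-p_j)}{\prod_{i\neq j}D_{ij}},\qquad
D_{ij}=(q+k_{ij})^2-m_i^2 .
\end{equation}

For real $\omega$ we have $|D_{ij}|\geq({\rm Im}\,k_{ij}^0)^2$. For large $|\omega|$ we write
\begin{equation}\label{c}
D_{ij}=2\kappa\left[c_{ij}(\omega)-\vec e\cdot\vec k_{ij}\right],\qquad
c_{ij}(\omega)=\frac{2\omega k_{ij}^0+k_{ij}^2+m_j^2-m_i^2}{2\kappa}.
\end{equation}
Both $\kappa/\omega$ and $c_{ij}$ are analytic in $1/\omega$ near zero. The square bracket tends to $v\cdot k_{ij}$, which is bounded away from zero on the sphere. Hence there is a $Q'>\max_j m_j$ such that
\begin{equation}\label{w}
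\rho_j(\omega)=\left|\frac{\omega}{\Lambda}\right|^{-\epsilon}
\sum_{r\leq r_{\max}}w_{jr}(\epsilon)\,\omega^r,\qquad|\omega|\geq Q',
\end{equation}
with {\it the same} convergent series for positive and negative $\omega$. The coefficient $w_{jr}$ is homogeneous of degree $\delta-1-r$ in the momenta and masses. When the argument $\epsilon$ is omitted, it is zero. Since $Q'$ scales with $\lambda$, for small $\lambda$ we can choose $Q$ with $Q'<Q<\min_jR_j$.

We split the integral in (\ref{rep}) at $|\omega|=Q$. In the inner region we may set $\epsilon=0$ and insert (\ref{fs}). In the outer region we insert (\ref{w}), and we need
\begin{equation}\label{outer}
\int_{|\omega|>Q}d\omega\left|\frac{\omega}{\Lambda}\right|^{-\epsilon}f_j(\omega)\,\omega^r
=\frac{\delta_{r,-1}}{\epsilon}+h_{jr}
-\sum_{s:\;r+s\ {\rm even}}\frac{2f_{js}\,Q^{r+s+1}}{r+s+1}+O(\epsilon).
\end{equation}
Here $h_{jr}$ is the finite part of the integral of $f_j\omega^r$ over the whole axis. It is defined by integrating over $\eta<|\omega|<X$ and discarding the divergent powers of $\eta$ and $X$, as well as $\log(X/\Lambda)$. Equation (\ref{outer}) follows by using $f_j\simeq\frac12\,{\rm sgn}\,\omega$ for $|\omega|>X$, and the series (\ref{fs}) for $\eta<|\omega|<Q$. A term $\log Q$ could arise only for $r+s=-1$. Such a term is odd in $\omega$ and integrates to zero, which is the cancellation we are after.

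The constants $h_{jr}$ are
\begin{equation}\label{h}
h_{j,-1}=\log\frac{\Lambda}{2\pi T}-{\rm Re}\,\psi(a_j),\qquad
h_{jr}={\rm Re}\left[(2\pi iT)^{r+1}\zeta(-r,a_j)\right]\quad(r\neq-1),
\end{equation}
with $a_j=1$ for bosons and $a_j=\frac12-i\mu_j/2\pi T$ for fermions. For $r\geq-1$ these are the standard Bose and Fermi integrals. For $r\leq-2$ the finite part is the mean of two contours passing above and below the origin, and (\ref{h}) results on closing them around the poles of $f_j$.

Because $Q'<Q<R_j$, the double series in $r$ and $s$ converges absolutely. Collecting the coefficient of each $f_{js}$, we find
\begin{equation}\label{first}
-4\pi^2G=\sum_j\left[\frac{w_{j,-1}(\epsilon)}{\epsilon}+\sum_rh_{jr}w_{jr}
+\sum_{s\geq-1}f_{js}M_{js}\right]+O(\epsilon),
\end{equation}
where
\begin{equation}\label{M}
M_{js}=\int_{-Q}^{Q}d\omega\,\omega^s\rho_j(\omega)
-\sum_{r:\;r+s\ {\rm even}}\frac{2w_{jr}\,Q^{r+s+1}}{r+s+1}.
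\end{equation}
By (\ref{w}), the derivative of (\ref{M}) with respect to $Q$ vanishes. Hence $M_{js}$ is homogeneous of degree $\delta+s$ in the momenta and masses. All terms of (\ref{first}) are therefore integer powers of $\lambda$, which proves (i) in the Feynman gauge. The two series are the hard and soft regions in the sense of Ref.~\cite{BS}, but here the decomposition is exact rather than asymptotic.

The first term of (\ref{first}) involves an angular integral at order $\epsilon$, which could in principle contain dilogarithms. To eliminate it, consider for large fixed $X$ the function
\begin{equation}
S(t)=\sum_j\int_X^\infty d\omega\,(\omega-p_{j0})^{-t}\rho_j(\omega),
\end{equation}
continued from large ${\rm Re}\,t$. We compute its residue $\Lambda^\epsilon Z(\epsilon)$ at $t=-\epsilon$ in two ways. Inserting (\ref{w}) and the binomial series gives
\begin{equation}\label{Z1}
Z(\epsilon)=\sum_j\sum_{r\geq-1}\binom{\epsilon}{r+1}(-p_{j0})^{r+1}w_{jr}(\epsilon)
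=\sum_j\left[w_{j,-1}(\epsilon)-\epsilon\sum_{r\geq0}\frac{p_{j0}^{\,r+1}}{r+1}\,w_{jr}\right]+O(\epsilon^2).
\end{equation}

Alternatively, we undo the shifts of $q$. Then $S(t)$ is $4\pi^2$ times the integral over $\vec q$ of the residues of $q_0^{-t}F(q)$ at the $n$ positive-energy poles. Changing the domain by a bounded set adds an entire function of $t$, so we may use a common domain $|\vec q\,|>X'$ for all the poles. For large $X'$ they all lie inside the circle of radius $|\vec q\,|/2$ centered at $q_0=|\vec q\,|$. On this circle the Taylor series of $F$ in the $p_j$ and $m_j$ converges uniformly. Only its term $F_{-4}$, of degree $-4$ in $q$, produces a pole at $t=-\epsilon$. Thus
\begin{equation}\label{Z2}
Z(\epsilon)=2\av{\,{\rm Res}_{q_0=1}\;q_0^{\,\epsilon}\,F_{-4}(q_0,\vec e\,)} ,
\end{equation}
which is a {\it polynomial} of degree $\delta$ in the momenta and masses, and vanishes if $\delta<0$. Combining (\ref{first}) and (\ref{Z1}), we arrive at our main formula:
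\begin{equation}\label{master}
-4\pi^2G=\frac{Z(\epsilon)}{\epsilon}+\sum_j\left[\sum_{r\geq0}\frac{p_{j0}^{\,r+1}}{r+1}\,w_{jr}
+\sum_rh_{jr}w_{jr}+\sum_{s\geq-1}f_{js}M_{js}\right]+O(\epsilon).
\end{equation}
The pole does not depend on $T$. Since $\sum_jw_{j,-1}=Z(0)$, it is accompanied by $\log(\Lambda/T)$, in agreement with Ref.~\cite{BF97}.

To prove (ii) we must evaluate $w_{jr}$ and $M_{js}$, which now involve three space dimensions only. The basic angular integral is \cite{FT,vN}
\begin{equation}\label{J}
J(a,b)=\av{\frac1{(v\cdot a)(v\cdot b)}}
=\frac1{2\Delta}\log\frac{a\cdot b+\Delta}{a\cdot b-\Delta},\qquad
\Delta^2=(a\cdot b)^2-a^2b^2 .
\end{equation}
The argument of the logarithm is unchanged when $a$ or $b$ is rescaled. We need the following reduction, which is of a kind familiar from phase-space integrals. Let $y_i=v\cdot b_i$ be linear forms which do not vanish on the sphere. Then the average of a polynomial in $\vec e$, divided by any product of powers of the $y_i$, is a combination of $1$, $J(b_i,u)$ and $J(b_i,b_l)$, with coefficients rational in the components of the $b_i$.

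To see this, first take the $b_i$ real and generic. Any three of the $y_i$ are affine coordinates for $\vec e$. In these coordinates $\vec e\,^2=1$ is a polynomial relation with a nonzero constant term. It therefore expresses $1$ as a sum of monomials, each of which contains at least one of the three forms. Inserting this identity repeatedly, we reach terms with at most two different denominators $y_1$, $y_2$. Odd powers of the component of $\vec e$ normal to $\vec b_1$ and $\vec b_2$ average to zero, and even powers are eliminated by $\vec e\,^2=1$. We are left with $\langle y_1^{-\alpha}y_2^{-\beta}\rangle$ for integers $\alpha,\beta$. If both are positive, this is a derivative of $J(b_1,b_2)$ with respect to $b_1^0$ and $b_2^0$. If, say, $\beta\leq0$, the azimuthal average about $\vec b_1$ leaves powers of $y_1$, whose averages are rational or equal to $J(b_1,u)$. Derivatives of $J$ are rational combinations of $1$ and $J$, so the claim follows. Complex $b_i$ are reached by analytic continuation. Non-generic ones are reached by l'H\^opital's rule, which introduces no new functions.

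By (\ref{c}), each $w_{jr}$ is an average of this type, with $b_i=k_{ij}$. It thus has the form stated in (ii).

The moments $M_{js}$ are holomorphic in the energies for fixed signs $\sigma_{ij}$. They are therefore determined by their boundary values on any open set of real energies. We choose all $|k_{ij}^0|$ much larger than the masses and spatial momenta. At fixed $\vec e$, the function $A_j(\omega,\kappa\vec e\,)$ is meromorphic in the $\omega$ plane cut along $[-m_j,m_j]$. Since $|\kappa|\leq|\omega|+m_j$, any zero of $D_{ij}$ lies within a bounded distance of $-k_{ij}^0/2$. By Rouch\'e's theorem there is exactly one such zero, and it is real. The zeros belonging to different $i$ are distinct. Near each of them
\begin{equation}\label{pv}
\frac1{D_{ij}}\to{\rm P}\frac1{D_{ij}}-i\pi\sigma_{ij}\,{\rm sgn}(\omega+k_{ij}^0)\,\delta(D_{ij}),
\qquad \kappa\,{\rm sgn}(\omega+k_{ij}^0)=-|\kappa| .
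\end{equation}

The principal value is the mean of two paths, one above and one below the poles. The sum in (\ref{M}), with its sign, is likewise the mean of the integrals of $\omega^s\rho_j$ along the upper and lower semicircles from $Q$ to $-Q$. Adding the upper lip of the cut to the upper path and semicircle gives a closed contour with no singularity inside, and similarly below. The principal-value part of $M_{js}$ is thus minus the mean of the integrals along the two lips. On them $\kappa=\pm i(m_j^2-\omega^2)^{1/2}$, while $\av{A_j}$ is even in $\kappa$. The lips therefore cancel, except for the half-residues at $\omega=0$ when $s=-1$.

The delta function in (\ref{pv}) gives a two-particle phase-space integral,
\begin{equation}
\int d\omega\,|\kappa|\av{\delta(D_{ij})\,g}
=\frac1{2\pi}\int d^4q\,\delta(q^2-m_j^2)\,\delta(D_{ij})\,g
=\frac{\beta_{ij}}4\av{g}_{ij}.
\end{equation}
Here $\beta_{ij}=[(k_{ij}^2-m_i^2-m_j^2)^2-4m_i^2m_j^2]^{1/2}/k_{ij}^2$, and $\av{\cdots}_{ij}$ is the average over the sphere $q^2=m_j^2$, $D_{ij}=0$, taken uniformly in the rest frame of $k_{ij}$. Altogether,
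\begin{equation}\label{cut}
M_{js}=-\pi m_j\,\delta_{s,-1}\av{A_j(0,im_j\vec e\,)}
+\frac{i\pi}4\sum_{i\neq j}\sigma_{ij}\beta_{ij}
\av{\frac{q_0^{\,s}\,P(q-p_j)}{\prod_{l\neq i,j}D_{lj}}}_{ij}.
\end{equation}
In both averages, every denominator is an affine function of the unit vector, with coefficients algebraic in the momenta and masses. The reduction to (\ref{J}) applies, and this proves (ii).

For massless lines the list of logarithms is simple. On the cut we have $2q\cdot k_{ij}=-k_{ij}^2$, so that $D_{lj}=2k_{lj}^2\,q\cdot(k_{lj}/k_{lj}^2-k_{ij}/k_{ij}^2)$. The only logarithms in the entire expansion are then those of $J(a,b)$, with $a$ and $b$ chosen among
\begin{equation}
u,\qquad k_{ij},\qquad \frac{k_{lj}}{k_{lj}^2}-\frac{k_{ij}}{k_{ij}^2}.
\end{equation}

In a {\it general covariant gauge}, a gluon line also contains the term $q_\mu q_\nu/(q^2)^2$, whose residue involves a derivative of the statistical factor \cite{BF97b}. For such a line put $A_j(q)=(q^2)^2F(q-p_j)$, which vanishes quadratically at $q=0$. Its contribution to $-4\pi^2G$ is
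\begin{equation}
\frac12\int d\omega\left|\frac\omega\Lambda\right|^{-\epsilon}
\av{\frac{\partial(f_jA_j)}{\partial q_0}-\frac{f_jA_j}{\omega}}_{q=\omega v}.
\end{equation}
We integrate the term containing $f_j'$ by parts. There is no boundary term at the origin, because $f_jA_j=O(\omega)$, and none at infinity in dimensional regularization. The result has the form (\ref{rep}), with
\begin{equation}
\rho_j(\omega)=-\frac12\left|\frac\omega\Lambda\right|^{-\epsilon}
\av{\vec e\cdot\vec\nabla A_j+(1-\epsilon)\frac{A_j}{\omega}}_{q=\omega v}.
\end{equation}
The function being averaged vanishes at $\omega=0$. It is a polynomial in $\omega$ and $\vec e$ divided by powers of the $D_{ij}$. Hence (\ref{w}) and the derivation of (\ref{first}) are unchanged. The same integration by parts applies with $(\omega-p_{j0})^{-t}$ in place of $f_j$, up to a boundary term entire in $t$, so (\ref{master}) also holds. In (\ref{cut}), higher powers of the denominators are generated by differentiating with respect to the $m_i^2$ in the $D_{ij}$, and explicit factors of $\vec e$ become $\vec q/q_0$. Neither operation produces a new logarithm. Statements (i) and (ii) therefore hold for every value of the gauge parameter.

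We next let the energies become real. For space-like $k_{ij}$ the form $v\cdot k_{ij}$ then vanishes somewhere on the sphere, and we must check that $Q$ stays bounded. By (\ref{c}), $\rho_j$ is a finite sum of convergent Laurent series in $1/\omega$, each multiplied by an average of the form
\begin{equation}
\Phi(c)=\av{\frac{\hbox{monomial in }\vec e}{\prod_{i\neq j}(c_i-\vec e\cdot\vec k_{ij})^{\alpha_i}}},
\end{equation}
evaluated at $c_i=c_{ij}(\omega)$. The reduction to (\ref{J}) shows that $\Phi$ can be singular only on a proper algebraic set. We call the real energies generic if, for every $j$, the point $c_i=k_{ij}^0$ lies outside this set. Then $\Phi$ extends analytically from the region $\sigma_{ij}\,{\rm Im}\,c_i>0$ to a full neighborhood of that point. For large real $\omega$ of {\it either} sign,
\begin{equation}
{\rm Im}\,c_{ij}(\omega)=\frac{\omega+{\rm Re}\,k_{ij}^0}{\kappa}\;{\rm Im}\,k_{ij}^0
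\end{equation}
has the sign $\sigma_{ij}$. The same branch of $\Phi$ thus appears at both ends of the axis, and (\ref{w}) holds with a $Q'$ which is uniform near the real point.

The bound $|D_{ij}|\geq({\rm Im}\,k_{ij}^0)^2$ now shows that the terms of (\ref{master}) are dominated by a convergent geometric series times a fixed inverse power of the imaginary parts. Holomorphic functions obeying such a power bound have distributional boundary values, which are controlled by the constant in the bound and determine the function uniquely \cite{Hor}. Hence (\ref{master}) holds term by term near generic real energies, as an identity between distributions in the energies.

For massless lines and real time-like $k_{ij}$ the domain of convergence is explicit. The zeros of $D_{ij}$ lie at $\omega=-k_{ij}^2/(2v\cdot k_{ij})$, so in the Yang-Mills theory the series converges whenever
\begin{equation}
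|k_{ij}^0|+|\vec k_{ij}|<4\pi T\qquad\hbox{for all }i\neq j .
\end{equation}
This bound cannot be improved in general. The self-energy contains the functions $\log\Gamma[1+(k_0\pm\mvk)/4\pi iT]$ \cite{BF99}, which are singular at $k_0\pm\mvk=-4\pi iT$.

As a check, take the massless bosonic bubble $B$, with $P=1$, $p_1=0$ and $p_2=k$. It determines the trace of the gluon self-energy in the Feynman gauge. With $L=\log[(k_0+\mvk)/(k_0-\mvk)]$, we have $Z=(\epsilon-1)/2$, $w_{1,0}=-w_{2,0}=L/4\mvk$ and $M_{1,-1}+M_{2,-1}=-i\pi L/2\mvk$. Equation (\ref{master}) then gives the known expansion
\begin{equation}
B=\frac{iTL}{8\pi\mvk}+\frac1{16\pi^2}\left[\frac2\epsilon-2
+2\log\frac{\Lambda e^\gamma}{2\pi T}+\frac{k_0}{\mvk}L\right]+O(1/T).
\end{equation}

For a general graph without chemical potentials, $f_{j0}=0$. The term which has the same degree as the vacuum amplitude is then
\begin{equation}\label{T0}
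G^{(0)}=-\frac1{4\pi^2}\left\{\frac{Z(\epsilon)}\epsilon
+\sum_j\left[h_{j,-1}w_{j,-1}+\sum_{r=0}^{r_{\max}}\frac{p_{j0}^{\,r+1}}{r+1}\,w_{jr}\right]\right\}.
\end{equation}
It involves only finitely many coefficients of the hard expansion (\ref{w}). In the sum of the electron box graphs, the pole and the $T^2$ terms cancel \cite{BFT}. Equation (\ref{T0}), with $r_{\max}=2$, then gives the $T\to\infty$ limit of the four-photon amplitude for general momenta.

Another consequence concerns the bosonic graphs with $P=1$ and $n\geq3$. Here $Z=0$ and $w_{jr}=0$ for $r\geq0$, so that $\sum_jw_{j,-1}=0$ by (\ref{Z1}). Hence $G^{(0)}=0$. For any masses and momenta, the $T^0$ term of the thermal part of a scalar triangle, box or higher polygon is exactly minus the whole vacuum integral.

The analyticity of $f_j$ across the origin is essential. Suppose that $f_j$ has different convergent expansions, with coefficients $f_{js}^\pm$, on the two sides of $\omega=0$. The terms with $r+s=-1$ then add $-(f_{js}^+-f_{js}^-)\log Q$ to (\ref{outer}), and $G$ acquires the contribution
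\begin{equation}
\frac{\log\lambda}{4\pi^2}\sum_{j,s}\left(f_{js}^+-f_{js}^-\right)w_{j,-s-1}.
\end{equation}
For $f_j=\frac12\,{\rm sgn}\,\omega$ this is the vacuum logarithm. For the bubble at $\vec k=0$ one finds $\sum_jw_{j,-s-1}=-\frac12(k_0/2)^s$ for every even $s\geq0$. Consider then an isotropic gluon gas whose occupation number $N(|\vec q\,|)$ decays rapidly and has a convergent expansion at the origin, with at most a simple pole. The cancellation holds to all orders if and only if the expansion of $\frac12+N$ contains only odd powers.

Finally, we turn to higher loops. Let $\Pi_n$ be the two-point graph in which two vertices are joined by $n\geq3$ massless scalar lines. As in Ref.~\cite{AZ}, we use the Euclidean propagator in coordinate space,
\begin{equation}
D(\tau,r)=\frac T{4\pi r}\left[\frac z{z-x}+\frac{xz}{1-xz}\right],\qquad
x=e^{-2\pi Tr},\quad z=e^{2\pi iT\tau}.
\end{equation}
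Then $\Pi_n$ is the Fourier transform of $D^n$. For $k_0=2\pi i\nu T$, with $\nu$ a positive integer, the $\tau$ integral is a residue at $z=x$. Setting $z=x\zeta$, we obtain
\begin{equation}\label{melon}
\Pi_n=\left(\frac T{4\pi}\right)^{n-1}\int_0^\infty\frac{dr}{r^{n-2}}
\av{e^{ir\,v\cdot k}}\;
{\rm Res}_{\zeta=1}\,\zeta^{\nu-1}\left[\frac\zeta{\zeta-1}+\frac{x^2\zeta}{1-x^2\zeta}\right]^n .
\end{equation}
The residue is a polynomial in $\nu$ and in $y=1/(e^{4\pi Tr}-1)$, and it equals $\binom{\nu+n-1}{n-1}$ at $y=0$. With $\nu=-ik_0/2\pi T$, the renormalized expression is analytic and polynomially bounded in the upper half-plane, away from the real axis. By Carlson's theorem it is the retarded function.

The ultraviolet divergences come from $r\to0$ and are polynomials in $k$. After they are removed, the region $r<1/T$ gives an entire function of $k$. In the region $r>1/T$, the terms containing $y$ are analytic for $|k_0|+\mvk<4\pi T$. The remaining term is an exponential integral: apart from an entire function of $a$,
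$\int_{1/T}^\infty dr\,r^{2-n}e^{-ar}=-(-a)^{n-3}\log(a/T)/(n-3)!$. Consequently,
\begin{equation}
\Pi_n=-\frac{\prod_{l=1}^{n-1}(2\pi lT-ik_0)}{(8\pi^2)^{n-1}(n-1)!\,(n-3)!}
\av{(iv\cdot k)^{n-3}\log\frac{-iv\cdot k}{T}}+\cdots ,
\end{equation}
where the omitted part is analytic at $k=0$. The coefficient of $\log\lambda$ is nonzero for every $n\geq3$. In particular, at two loops,
\begin{equation}\label{sunset}
\Pi_3=-\frac{(2\pi T-ik_0)(4\pi T-ik_0)}{256\pi^4}
\left[\log\frac{-k^2}{T^2}+\frac{k_0}{\mvk}L\right]+\cdots .
\end{equation}
At $k_0=0$ this reduces to the familiar logarithm of the three-dimensional sunset \cite{FKRS}. At order $T^0$, the vacuum term $-k^2\log(-k^2)/512\pi^4$ is replaced by $k_0^2\log(-k^2)/256\pi^4$, and is not removed. The sunset is the only momentum-dependent self-energy graph of second order in a quartic scalar coupling, so no other graph can cancel (\ref{sunset}).

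In summary, the cancellation found in Ref.~\cite{BF99} is a property of every one-loop graph in a covariant gauge, and it removes the vacuum dilogarithms along with the logarithms of the scale. The scale-invariant logarithms (\ref{J}) remain, together with their branch points. These statements refer to unresummed perturbation theory. Equation (\ref{sunset}) shows that they fail at two loops in $\phi^4$ theory, and hence in gauge theories with self-interacting massless scalars. It does not determine the two-loop behavior of the pure Yang-Mills theory.

\begin{thebibliography}{99}
\bibitem{W82} H. A. Weldon, Phys. Rev. D {\bf 26}, 1394 (1982).
\bibitem{BP} E. Braaten and R. D. Pisarski, Nucl. Phys. {\bf B337}, 569 (1990).
\bibitem{FT} J. Frenkel and J. C. Taylor, Nucl. Phys. {\bf B334}, 199 (1990); {\bf B374}, 156 (1992).
\bibitem{books} J. I. Kapusta, {\it Finite Temperature Field Theory} (Cambridge University Press, 1989); M. Le Bellac, {\it Thermal Field Theory} (Cambridge University Press, 1996).
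\bibitem{DJ} L. Dolan and R. Jackiw, Phys. Rev. D {\bf 9}, 3320 (1974).
\bibitem{BF99} F. T. Brandt and J. Frenkel, {\it Behavior of logarithmic branch cuts in the self-energy of gluons at finite temperature}, hep-th/9906128.
\bibitem{GPSS} T. Gorda, R. Paatelainen, S. S\"appi and K. Sepp\"anen, arXiv:2304.09187.
\bibitem{HK} F. Hasanov and N. Kolganov, arXiv:2610.14345.
\bibitem{BF97} F. T. Brandt and J. Frenkel, hep-th/9701021.
\bibitem{BFT} F. T. Brandt, J. Frenkel and J. C. Taylor, hep-th/9407036.
\bibitem{BF95} F. T. Brandt and J. Frenkel, Phys. Rev. Lett. {\bf 74}, 1705 (1995).
\bibitem{ES} P. Elmfors and B.-S. Skagerstam, hep-ph/9802397.
\bibitem{Evans} T. S. Evans, Nucl. Phys. {\bf B374}, 340 (1992).
\bibitem{BS} M. Beneke and V. A. Smirnov, Nucl. Phys. {\bf B522}, 321 (1998).
\bibitem{vN} W. L. van Neerven, Nucl. Phys. {\bf B268}, 453 (1986).
\bibitem{BF97b} F. T. Brandt and J. Frenkel, hep-th/9703165.
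\bibitem{Hor} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Theorem 3.1.15.
\bibitem{AZ} P. Arnold and C. Zhai, Phys. Rev. D {\bf 50}, 7603 (1994).
\bibitem{FKRS} K. Farakos, K. Kajantie, K. Rummukainen and M. Shaposhnikov, Nucl. Phys. {\bf B425}, 67 (1994).
\end{thebibliography}

\end{document}
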